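# On the Networks That Can Learn from Bounded Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite sequence of agents, each of which guesses an unknown state of the world from a private signal and from the guesses of a prescribed set of earlier agents. The signals have bounded likelihood ratios, and the decision rules are chosen by a designer. For two states, Drakopoulos, Ozdaglar, and Tsitsiklis showed that the guesses can be made to converge in probability to the truth if each agent observes its last two predecessors, but not if it observes only the last one. We identify the property of a general observation network that lies behind this difference.

We say that a network has *expanding bonds* if, after any finite initial set of agents is removed, the ancestors of agent $n$ contain two disjoint connected groups joined by a number of links that tends to infinity with $n$. We prove that this condition is necessary for learning on every network. It is also sufficient on every network with finitely many branches, a class that includes all networks in which each agent observes at least its immediate predecessor. On this class, the possibility of learning therefore depends neither on the signal distributions nor on the number of states.

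We also show that a network in this class, if it can learn at all, can match the asymptotic performance of any sequence of centralized tests based on quantized signals. In particular, two predecessors suffice for any finite number of hypotheses. An example shows that the branching hypothesis cannot be dropped.

## I. Introduction

In this paper, we study the sequential testing model of Cover [1], in the form given to it by Drakopoulos, Ozdaglar, and Tsitsiklis [2], on a general observation network. Agent $n$ receives a private signal, observes the decisions of a set $B(n)$ of earlier agents, and announces a decision $x_n$. We ask when there are decision rules under which $x_n$ converges in probability to the true state $\theta$. The case treated in [2] is $B(n)=\{n-K,\dots,n-1\}$, with two states.

The broader question is which architectures can aggregate dispersed information when the only messages are the agents' own decisions. Each decision then has two tasks. It must carry information forward, and it must be correct with probability close to one. What is known about this conflict depends on the strength of the signals.

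(a) If likelihood ratios are unbounded, the answer is complete. For two states, Acemoglu, Dahleh, Lobel, and Ozdaglar [3] showed that learning takes place exactly when the network has *expanding observations*. For a deterministic network, this means that $\max B(n)\to\infty$.

(b) If likelihood ratios are bounded, expanding observations are not enough. By [2], no rules achieve learning when $K=1$, while suitable rules do when $K\ge2$. To our knowledge, no criterion has been available for general networks.

### A. Summary of the paper and its contributions

The *bond number* of a graph is the largest number of links between two disjoint connected sets of vertices. A network has expanding bonds if the bond number of the graph formed by the ancestors of agent $n$ tends to infinity, even after any finite initial set of agents is deleted. All results below allow any finite number of states.

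(a) *No learning without expanding bonds (Theorem 2).* This holds for every network and for all decision rules, including randomized ones.

(b) *Learning when bonds expand (Theorem 3).* Suppose that the network has finitely many branches, meaning that a bounded number of arbitrarily late agents can between them influence all but finitely many agents. Then expanding bonds are also sufficient. Together with (a), this gives an exact characterization (Theorem 1), which is a counterpart for bounded signals of the criterion in [3].

(c) *Networks that learn are universal (Corollaries 1 and 2).* A network as in (b) can learn any finite-valued quantity that is determined by the entire signal sequence. It was anticipated in [2] that $m$ hypotheses could be handled with $K\ge m$ predecessors. We find that the threshold is $K=2$ for every $m$.

(d) *Infinite branching is a separate obstacle (Theorem 4).* There is a network with expanding bonds on which learning is impossible.

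Here is an informal explanation of the role of bonds. If learning takes place, a late agent whose neighbors are unanimous must almost always follow them. A signal can thus be consulted freely only by an agent who sees a disagreement. When one agent departs from a consensus, its followers and the remaining agents form two connected groups, and disagreements are seen along the links between them. The number of these links limits the evidence that can be gathered before the consensus is overturned. A proof must also handle many interacting departures, and for this we use a structural description of networks with small bonds.

### B. Outline of the paper

Section II discusses earlier work. Section III presents the model and states the characterization. Section IV contains the graph theory. Sections V and VI prove necessity and sufficiency, respectively. Section VII gives the example with infinitely many branches, and Section VIII lists some remaining questions.

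## II. Related literature

### A. Statistics/engineering literature

Cover [1] showed that a time-varying memory with four states can resolve two hypotheses on a coin. Koplowitz [4] showed that $m+1$ states are necessary and sufficient for $m$ such hypotheses. Hirschler and Cover [5] tested the rationality of a coin's bias, outside a null set, with eight states. Time-invariant memories were studied by Hellman and Cover [6]. In these papers the memory content need not itself be a correct decision. Error rates in long tandems are studied in [7], and unreliable links in [8].

The closest work is [2], and we borrow two ideas from it. Our construction tests a run of signals in experiments that are started only rarely, as does the one in [2], which builds on [1] and [4]. Also, Lemma 3 below is a quantitative, $m$-state version of the argument used in [2] for $K=1$.

### B. Economics literature

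The herding literature [9]–[11] concerns Bayesian agents who observe all past decisions and maximize their own probability of being correct. General networks are treated in [3]. For bounded signals, that paper gives some classes of networks on which such agents fail to learn, and a class of random networks on which they succeed. Related questions for finite networks, with a chosen or random order of decisions, are studied in [12] and [13].

With full observation of the past, wrong herds can be avoided if some agents are made to reveal their signals. Peres, Rácz, Sly, and Stuhl [14] find the best rate for random revelation, and Cheng, Hann-Caruthers, and Tamuz [15] give a deterministic protocol. Our impossibility theorem covers all decision rules, so it applies to equilibria as well as to designed protocols.

### C. Graph theory literature

The bond number is studied algorithmically in [16]. Undirected graphs with small bonds are known to have decompositions of bounded depth [17], and large 3-connected graphs have large bonds by the results of [18]. Our Lemma 1 is a directed statement in the same spirit. We prove it directly from the theorems of Dilworth and Menger.

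## III. The Model and Preliminaries

### A. The observation model

The agents are indexed by $n=1,2,\dots$. The **state of the world** $\theta$ takes each value in $\Theta=\{0,\dots,m-1\}$ with positive probability, where $m\ge2$. Given $\theta=j$, the **private signals** $s_n$ are independent, with common law $\mathbb F_j$ on a measurable space $S$. The laws $\mathbb F_j$ are distinct. We write $\mathbb P^j$ for probability given $\theta=j$.

A **network** $G$ is a sequence of sets $B(n)\subseteq\{1,\dots,n-1\}$. The members of $B(n)$ are the **neighbors** of $n$, and we draw an arc from each of them to $n$. Paths are always directed, and may have length zero. If there is a path from $i$ to $n$, then $i$ is an **ancestor** of $n$, and $n$ is a **descendant** of $i$. An agent is **beyond** $N$ if its index exceeds $N$.

The **decision** of agent $n$ is
$$x_n=d_n\big((x_i)_{i\in B(n)},\,s_n,\,z_n\big)\in\Theta .$$
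The variables $z_n$ allow private randomization. They are independent of each other, of the state, and of the signals. The sequence of rules $d_n$ is a **decision profile**.

### B. An assumption and the definition of learning

**Assumption 1 (Bounded Likelihood Ratios).** There is some $M<\infty$ such that $\mathbb F_i(E)\le M\,\mathbb F_j(E)$ for all states $i,j$ and all measurable $E\subseteq S$.

**Definition 1.** The **error** of agent $n$ is $e_n=\max_j\mathbb P^j(x_n\ne j)$. A decision profile achieves **learning** if $e_n\to0$.

This is learning in probability. The almost sure version is impossible on every network, already for two states [2].

A family $(T^j)_{j\in\Theta}$ of nonnegative vectors or matrices is **$\Lambda$-balanced** if $T^i\le\Lambda T^j$ entrywise, for all $i,j$. Sums of $\Lambda$-balanced families are $\Lambda$-balanced, and the constants multiply when we take products. By Assumption 1, the law of one agent's decision, given the decisions of its neighbors, is $M$-balanced. If the unconditional law of $x_n$ is $\Lambda$-balanced, then
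$$1-e_n\le\mathbb P^0(x_n=0)\le\Lambda\,\mathbb P^1(x_n=0)\le\Lambda e_n,$$
so that
$$e_n\ge\frac1{1+\Lambda}.\tag{1}$$

### C. Bonds and branches

A set of vertices is **connected** if it induces a connected graph when directions are ignored. The **bond number** $b(H)$ of a finite graph $H$ is the largest number of arcs, in either direction, between two disjoint connected sets. It is zero if $H$ has no arcs, and it cannot increase when we pass to a subgraph. For $n>N\ge0$, let $G_{N,n}$ be the graph induced by the ancestors of $n$ that are beyond $N$.

**Definition 2.** A network has **expanding bonds** if $\lim_{n\to\infty}b(G_{N,n})=\infty$ for every $N$.

For comparison, it has expanding observations if, for every $N$, we have $b(G_{N,n})\ge1$ for all large $n$.

**Definition 3.** A set $L$ of agents is a **cover** if all but finitely many agents have an ancestor in $L$. A network has **finitely many branches** if there is some $W<\infty$ such that, for every $N$, some cover consists of at most $W$ agents beyond $N$.

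If $n-1\in B(n)$ for all $n\ge 2$, we can take $W=1$. The same is true whenever every agent is an ancestor of all sufficiently late agents. If $B(n)$ is a nonempty subset of $\{n-K,\dots,n-1\}$ for all large $n$, we can take $W=K$.

**Theorem 1.** *On a network with finitely many branches, a decision profile that achieves learning exists if and only if the network has expanding bonds.*

Necessity follows from Theorem 2, and sufficiency from Corollary 1.

## IV. The structure of networks with small bonds

In this section, we show that a network with small bonds is built in a bounded number of rounds from two operations. One connects arbitrarily many networks in series, and the other wires together a bounded number of networks.

### A. Preliminaries and notation

A **two-terminal network** $H$ is a finite acyclic directed graph with at least one arc, and with a source $u$ and a sink $v$ such that every vertex lies on a path from $u$ to $v$. Parallel arcs are allowed. Vertices other than the terminals $u,v$ are **interior**. We fix an order of the vertices in which all arcs point forward.

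A **split** of $H$ is a pair $(X,Y)$ of disjoint vertex sets with the following properties:

- $u\in X$, and every vertex of $X$ is reached from $u$ by a path inside $X$;
- $v\in Y$, and every vertex of $Y$ reaches $v$ by a path inside $Y$.

Its **size** is the number of arcs from $X$ to $Y$. Let $\beta(H)\ge1$ be the largest size of a split.

A **module** of $H$ is a subgraph $J$ that is itself a two-terminal network and that contains every arc of $H$ incident to an interior vertex of $J$. Single arcs are modules, and a module of a module is a module. A path from $u$ to $v$ that uses an arc of $J$ passes through both terminals of $J$ and stays in $J$ between them.

A **bottleneck** is an interior vertex that lies on every path from $u$ to $v$. No arc jumps over a bottleneck. Let $c_1<\dots<c_{\ell-1}$ be the bottlenecks, and let $c_0=u$ and $c_\ell=v$. The subgraph induced by the vertices from $c_{i-1}$ to $c_i$ is the $i$th **piece** of $H$. It is a module and has no bottleneck. Its value of $\beta$ is at most $\beta(H)$, because a split of a piece extends to $H$ by putting all earlier vertices in $X$ and all later ones in $Y$.

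### B. The decomposition

Let $D_k=3(k+1)^2+2$ and $q(k)=kD_k^{\,k}$.

**Lemma 1.** *Let $H$ be a two-terminal network with at least two arcs, no bottleneck, and $\beta(H)\le k$. Then the arcs of $H$ can be partitioned into at most $q(k)$ modules $J$, each with $\beta(J)\le k-1$.*

*Proof.* **Step 1: every module $J\ne H$ has $\beta(J)\le k-1$.** Let $u',v'$ be the terminals of $J$. Some path $P$ from $u$ to $v$ uses no arc of $J$. Otherwise every such path would contain $u'$ and $v'$, which forces $u'=u$ and $v'=v$, and then $J=H$.

Take a largest split $(X,Y)$ of $J$. Add to $X$ a path from $u$ to $u'$, and add to $Y$ a path from $v'$ to $v$. The path $P$ has a subpath from $X$ to $Y$ with no inner vertex in $X\cup Y$. Add these inner vertices to $X$. We obtain a split of $H$, and the last arc of the subpath increases its size to at least $\beta(J)+1$.

**Step 2: the skeleton.** Partition the arcs of $H$ into $p\ge2$ modules, with $p$ as small as possible. By Step 1, it remains to show that $p\le q(k)$. Replace each of these modules by a single arc between its terminals. This gives a two-terminal network $H^*$ with $p$ arcs. A module of $H^*$ expands to a module of $H$. By the minimality of $p$,
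$$\text{every module of }H^*\text{ has either one arc or all }p\text{ arcs.}\tag{2}$$

We also have $\beta(H^*)\le k$. Indeed, given a split $(X,Y)$ of $H^*$, add to $X$ the interior of each module whose source is in $X$. Add to $Y$ the interior of each module with both terminals in $Y$. The result is a split of $H$ of at least the same size.

Order the arcs of $H^*$ partially, with one arc preceding another if some path traverses them in that order. Given an antichain, the ancestors of its tails and the descendants of its heads are disjoint and form a split. Hence every antichain has at most $k$ arcs. By Dilworth's theorem [19], the arcs are a union of at most $k$ chains. They are therefore covered by at most $k$ paths from $u$ to $v$, which we call **strands**.

If $H^*$ has fewer than $D_k^{\,k}$ interior vertices, then each strand has at most $D_k^{\,k}$ arcs, and $p\le q(k)$. We assume that it has at least $D_k^{\,k}$ interior vertices, and derive a contradiction.

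**Step 3: a homogeneous interval.** Let $I$ be an interval of consecutive interior vertices. Let $\Pi(I)$ be the finest partition of the strands in which any two strands that share a vertex of $I$ are in the same class. Shrinking $I$ refines $\Pi(I)$.

Start with an interval of $D_k^{\,k}$ vertices, and cut it into $D_k$ equal consecutive parts. If some part has a strictly finer partition, pass to that part and repeat. This can happen at most $k-1$ times. We end with an interval $I$ and nonempty parts $I_1,\dots,I_{D_k}$ such that $\Pi(I_j)=\Pi(I)$ for all $j$.

An interior vertex that lies on only one strand would be the middle of a module with two arcs, contrary to (2). Thus $\Pi(I)$ has a class $C$ with at least two strands. Let $H_C$ be the union of the strands in $C$. It has three properties.

(i) *Every path from $u$ to $v$ in $H_C$ visits every part.* Each strand in $C$ visits $I_j$, since it meets another strand there. Hence no arc of $H_C$ jumps over $I_j$.

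(ii) *Every vertex $w$ of $H_C$ in $I_j$ is an ancestor of every vertex of $H_C$ in $I_{j+k}$.* Consider the strands in $C$ that contain a descendant of $w$ by the end of a given part. At the end of $I_j$ there is at least one. As long as they are not all of $C$, one of them meets a further strand in the next part, because $C$ is a class for that part. By the end of $I_{j+k-1}$ they are all of $C$.

(iii) *At most two vertices of $I$ lie on all strands in $C$.* If there were three, take the portions of these strands between the first and the third. Their union is a module, because a strand that meets it belongs to $C$. It has at least two arcs and none at $u$, contrary to (2).

**Step 4: a large split.** By (iii) and the choice of $D_k$, there are $(k+1)^2$ consecutive parts in which no vertex lies on all strands in $C$. Renumber them $I_1,\dots,I_{(k+1)^2}$, and call their union $I'$. No single vertex of $I'$ separates $u$ from $v$ in $H_C$. We apply Menger's theorem in its max-flow form [20], with capacity one at the vertices of $I'$ and unlimited capacity elsewhere. It gives two paths $Q,Q'$ from $u$ to $v$ in $H_C$ with no common vertex in $I'$.

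For each $j=1+i(k+1)$, $i=0,\dots,k$, properties (i) and (ii) give a path from $Q\cap I_j$ to $Q'\cap I_{j+k}$. Stop this path when it first reaches $Q'$. The resulting $k+1$ paths lie in disjoint intervals.

Let $X$ consist of all vertices before $I'$, the vertices of $Q\cap I'$, and the nonfinal vertices of these paths. Let $Y$ consist of $Q'\cap I'$ and all vertices after $I'$. Then $(X,Y)$ is a split of $H^*$ of size at least $k+1$, a contradiction. ∎

The next lemma turns a large bond, which ignores directions, into a large split.

**Lemma 2.** *There is a function $f$ such that every two-terminal network with $\beta(H)\le k$ has $b(H)\le f(k)$.*

*Proof.* Let $f(0)=1$ and $f(k)=4q(k)f(k-1)$. We use induction on $k$, the case $k=0$ being vacuous.

Let $X,Y$ be disjoint connected sets. All arcs between them lie in one piece, since otherwise some bottleneck would belong to both sets. If that piece is a single arc, we are done. Otherwise, partition it as in Lemma 1, and let $J$ be one of the modules.

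Each component of the subgraph that $X$ induces in $J$ either contains a terminal of $J$ or is all of $X$. There are thus at most two such components, and the same holds for $Y$. It follows that at most $4b(J)\le4f(k-1)$ arcs of $J$ join $X$ and $Y$. Summing over the modules completes the proof. ∎

## V. No learning without expanding bonds

In this section, the network is arbitrary.

**Theorem 2.** *If some decision profile achieves learning, then the network has expanding bonds.*

We will bound the likelihood ratios that each of the two operations of Section IV can produce. A bounded number of balanced components is easy to handle. A long series connection could in general produce very large likelihood ratios. The next lemma shows that it cannot do so if the decisions along it are accurate.

**Lemma 3.** *Under each $\mathbb P^j$, let $y_0,\dots,y_\ell$ be a Markov chain on $\Theta$ with transition matrices $A_1^j,\dots,A_\ell^j$. Suppose that each family $(A_i^j)_{j\in\Theta}$ is $\Gamma$-balanced, and that*
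$$\mathbb P^j(y_i\ne j)\le\epsilon:=\frac1{12m\Gamma}\qquad\text{for all }i,j.$$
*Then:*

*(a) $\displaystyle\sum_{i=1}^{\ell}\max_{j,a}\big(1-A_i^j(a,a)\big)\le\tfrac12$;*

*(b) the products $A_1^j\cdots A_\ell^j$ are $2\Gamma^{m-1}$-balanced.*

*Proof.* (a) Let
$$\gamma_i=\sum_{a\in\Theta}\big(1-A_i^a(a,a)\big),\qquad R_t=\sum_{i\le t}\gamma_i .$$
Balance gives $1-A_i^j(a,a)\le\Gamma\gamma_i$ for all $j$ and $a$. Also,
$$\epsilon\ge\mathbb P^a(y_{i-1}=a,\ y_i\ne a)\ge\tfrac12\big(1-A_i^a(a,a)\big),$$
so $\gamma_i\le2m\epsilon$.

We show by induction that $R_t\le4m\epsilon$, starting from $R_0=0$. If this holds for $t-1$, then $R_t\le6m\epsilon=1/(2\Gamma)$. Any product of diagonal entries from distinct steps up to $t$ is then at least $1-\Gamma R_t\ge1/2$. A trajectory that starts at $a$ and changes value exactly once does not end at $a$. Therefore,
$$\epsilon\ge\mathbb P^a(y_t\ne a)\ge\frac12\cdot\frac12\sum_{i\le t}\big(1-A_i^a(a,a)\big).$$
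Summing over $a$ gives $R_t\le4m\epsilon$. In particular $\Gamma R_\ell\le1/2$, which proves (a).

(b) Define
$$Z^j(a,a')=\sum\ \prod_{i=1}^{h}A^j_{t_i}(a_{i-1},a_i),$$
where the sum is over $h\ge0$, distinct values $a=a_0,\dots,a_h=a'$, and steps $t_1<\dots<t_h$. Since $h\le m-1$, the family $(Z^j)$ is $\Gamma^{m-1}$-balanced. It suffices to prove that
$$\tfrac12Z^j\le A_1^j\cdots A_\ell^j\le Z^j .$$

For the first inequality, associate with each term the trajectory that makes exactly the listed changes. These trajectories are distinct. By (a), each has probability at least half of its term.

For the second, take any trajectory from $a$ to $a'$. Record its last departure from $a$, say to $a_1$, then its last departure from $a_1$, and so on, stopping on reaching $a'$. The values recorded are distinct, so the recorded transitions form one of the lists in the sum. The probability of making all transitions in a given list is at most the corresponding term. The union bound completes the proof. ∎

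Now consider a two-terminal network of agents with fixed decision rules, in which every agent other than the source observes only agents of that network. For a module $J$, define the **transfer matrix** $T_J^j(a,\mathbf y)$. It is the probability, in state $j$, that the tails of the arcs of $J$ into its sink make the decisions $\mathbf y$, when the decision of its source is set to $a$. It depends only on the rules of the interior agents of $J$. For a single arc it is the identity.

**Lemma 4.** *For each $k$ there are constants $\epsilon_k>0$ and $\Lambda_k(r)<\infty$, $r=0,1,\dots$, depending otherwise only on $m$ and $M$, with the following property. If $\beta(J)\le k$ and at most $r$ vertices of $J$, terminals included, have error greater than $\epsilon_k$, then $T_J$ is $\Lambda_k(r)$-balanced.*

It is important that $\epsilon_k$ does not depend on $r$.

*Proof.* The case $k=0$ is vacuous, and we set $\epsilon_0=\Lambda_0(r)=1$. For $k\ge1$, define
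$$\Gamma(r)=M\big(M\Lambda_{k-1}(r)\big)^{q(k)},\qquad \epsilon_k=\min\Big\{\epsilon_{k-1},\frac1{12m\Gamma(0)}\Big\}.$$
Let $J_1,\dots,J_\ell$ be the pieces of $J$, with terminals $c_0,\dots,c_\ell$. Call a piece *accurate* if all of its vertices have error at most $\epsilon_k$. At most $2r$ pieces are not accurate.

Take a piece that is not a single arc, and partition it as in Lemma 1. We compute its transfer matrix by summing over the outputs $\mathbf y$ of the modules and over the decisions at those module terminals that are interior to the piece. Each summand is a product of at most $q(k)$ entries of module transfer matrices and at most $q(k)$ decision probabilities of single agents. By induction, the transfer matrix of the piece is $(\Gamma(r)/M)$-balanced. This is also true for a single arc. For an accurate piece, $r$ can be replaced by $0$.

For $i<\ell$, all neighbors of $c_i$ lie in $J_i$. Hence $x_{c_0},\dots,x_{c_{\ell-1}}$ is a Markov chain under each state. Its $i$th transition matrix $A_i$ is $T_{J_i}$ followed by the rule of $c_i$. It is $\Gamma(r)$-balanced, and it is $\Gamma(0)$-balanced if $J_i$ is accurate. Moreover,
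$$T_J=A_1\cdots A_{\ell-1}T_{J_\ell}.$$

The accurate pieces among $J_1,\dots,J_{\ell-1}$ form at most $2r+1$ runs of consecutive pieces. By Lemma 3(b), the product over each run is $2\Gamma(0)^{m-1}$-balanced. There are at most $2r+1$ other factors. We can therefore take
$$\Lambda_k(r)=\big(2\,\Gamma(0)^{m-1}\,\Gamma(r)\big)^{2r+1}.\qquad∎$$

*Proof of Theorem 2.* Fix a profile that achieves learning, and fix $N$. The joint law of $x_1,\dots,x_N$ is $M^N$-balanced, so some value of this vector has positive probability under every state. Substitute that value into the rules of all later agents. Their new joint law is the old one conditioned on an event of positive probability, so their errors still tend to zero. From now on we use this profile, in which agents beyond $N$ observe only each other.

Call an agent beyond $N$ *initial* if it has no neighbor beyond $N$. By (1), an initial agent has error at least $1/(1+M)$. The number $\sigma$ of initial agents is thus finite.

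Form $H_n$ from $G_{N,n}$ by adding a dummy source, with a constant decision and with an arc to each initial agent in $G_{N,n}$. This is a two-terminal network with sink $n$. In any split $(X,Y)$ of $H_n$, the set $Y$ is connected, and deleting the dummy from $X$ leaves at most $\sigma$ connected components. Hence
$$\beta(H_n)\le\sigma\big(b(G_{N,n})+1\big).\tag{3}$$

Suppose that $b(G_{N,n})$ does not tend to infinity. By (3), there is some $k$ with $\beta(H_n)\le k$ for infinitely many $n$. Only finitely many agents have error greater than $\epsilon_k$. Let $r$ be their number, counting the dummy. By Lemma 4, the law of $x_n$ is $M\Lambda_k(r)$-balanced for infinitely many $n$. By (1), this contradicts $e_n\to0$. ∎

## VI. Learning when bonds expand

In this section, we prove more than the sufficiency part of Theorem 1. A **quantized test** is a map $\phi:S^k\to\Theta$ that depends on each argument only through its cell in some finite measurable partition of $S$. If $S$ is finite, every test is quantized. For any law $\mathbb F$ on $S$, we write $\mathbb P_{\mathbb F}$ for probability when the signals are independent with law $\mathbb F$. Assumption 1 is not needed for the next theorem or for Corollary 1.

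**Theorem 3.** *Suppose that the network has finitely many branches and expanding bonds. For every sequence $\phi_1,\phi_2,\dots$ of quantized tests, there is a decision profile such that, for every law $\mathbb F$ and every $a\in\Theta$,*
$$\limsup_{n\to\infty}\mathbb P_{\mathbb F}(x_n\ne a)\le\limsup_{j\to\infty}\mathbb P_{\mathbb F}(\phi_j\ne a).$$

### A. Reduction to chains of two-terminal networks

**Lemma 5.** *Let the network be as in Theorem 3, and let $\kappa_1,\kappa_2,\dots$ be positive integers. There are finitely many sequences of agents $u_0^i<u_1^i<\cdots$, $i=1,\dots,W$, such that:*

*(a) each set $L_t=\{u_t^1,\dots,u_t^W\}$ is a cover;*

*(b) the union $H_t^i$ of all paths from $u_{t-1}^i$ to $u_t^i$ is a two-terminal network with $\beta(H_t^i)\ge\kappa_t$;*

*(c) networks $H_t^i$ and $H_{t'}^{i'}$ with $i\ne i'$ have no agent in common.*

*Proof.* Let $W$ be the least number that satisfies Definition 3. There is then some $N_0$ such that every cover beyond $N_0$ has at least $W$ members. In a cover of size $W$ beyond $N_0$, no two members have a common ancestor beyond $N_0$. Otherwise we could replace both by that ancestor.

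Let $L_0$ be such a cover. Given $L_{t-1}$, choose $N\ge\max L_{t-1}$ so that every agent beyond $N$ has an ancestor in $L_{t-1}$. Then choose a cover $L_t$ of size $W$ beyond $N$, so late that $b(G_{N,v})>f(\kappa_t)$ for all $v\in L_t$.

The members of $L_t$ have disjoint nonempty sets of ancestors in $L_{t-1}$. Both covers have $W$ members, so each $v\in L_t$ has exactly one ancestor $u\in L_{t-1}$, and this correspondence is a bijection. We use it to label the members of $L_t$.

Every agent of $G_{N,v}$ has an ancestor in $L_{t-1}$, and that ancestor must be $u$. Thus $G_{N,v}$ is contained in the union of the paths from $u$ to $v$, and Lemma 2 gives (b). The two networks in (c) consist of ancestors, beyond $N_0$, of distinct members of $L_{\max\{t,t'\}}$. They are therefore disjoint. ∎

### B. The decision profile

We first show that a large split can be used to test many signals while every agent almost always repeats the decision of the source.

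**Lemma 6.** *Let $H$ be a two-terminal network of agents with source $u$, sink $v$, and $\beta(H)\ge k^2$. Let $E_1,\dots,E_k\subseteq S$ be measurable, and let $c\in\Theta$ and $\eta\in(0,1)$. We can choose distinct agents $w_1,\dots,w_k\ne u$, called testers, and rules for all agents other than $u$, as follows. Tester $w_i$ is said to succeed if its signal lies in $E_i$ and a private coin with bias $\eta$ shows heads. Then:*

*(a) $x_v=c$ if all testers succeed, and $x_v=x_u$ otherwise;*

*(b) if no tester succeeds, every agent of $H$ decides $x_u$.*

*Proof.* Take a split $(X,Y)$ of size at least $k^2$. Fix a tree that spans $X$ and is directed away from $u$. At least one of the following cases occurs, since otherwise the size would be at most $k(k-1)$.

*Case 1: at least $k$ agents of $Y$ have a neighbor in $X$.* Let $k$ of them be the testers. Let $Y'$ be the set of agents that can be reached from a tester by a path inside $Y$. The rules are the following.

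- An agent of $X\setminus\{u\}$ copies its parent in the tree, and hence decides $x_u$.
- A tester decides $c$ if it succeeds and all of its neighbors in $Y'$, if any, decided $c$. Otherwise it copies a neighbor in $X$.
- Any other agent of $Y'$ has a neighbor in $Y'$. It decides $c$ if all such neighbors did, and otherwise copies one that did not.

Every decision in $Y'$ is $c$ or $x_u$. If $x_u\ne c$, induction shows that an agent of $Y'$ decides $c$ exactly when all testers that reach it inside $Y'$ succeed. Every agent of $Y'$ is reached by some tester, and $v$ is reached by all of them.

*Case 2: some agent $w\in Y$ has neighbors $w_0<w_1<\dots<w_k$ in $X$.* Let $w_1,\dots,w_k$ be the testers, and let $\xi_i\in\{0,1\}$ indicate the success of $w_i$. Each agent of $X\setminus\{u\}$ copies its parent in the tree, except that $w_i$ also adds $\xi_i$ modulo $m$.

Since $w_0$ precedes all testers, $x_{w_0}=x_u$. For $i\ge1$, the difference $x_{w_i}-x_u$ equals $\xi_i$ plus the sum of a known subset of $\xi_1,\dots,\xi_{i-1}$, modulo $m$. Agent $w$ can therefore recover $x_u,\xi_1,\dots,\xi_k$. It decides $c$ if all $\xi_i$ equal $1$, and $x_u$ otherwise. Its decision is copied along a path in $Y$ to $v$.

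In both cases, every remaining agent copies an arbitrary neighbor in $H$. Properties (a) and (b) follow. ∎

We call a network with these rules a **block** with **target** $c$. The block **fires** if all of its testers succeed.

Let $\phi_j$ use $k_j\ge1$ signals, and set
$$\eta_j=\frac1{2jk_j},\qquad\rho_j=\eta_j^{\,k_j}.$$
A **segment of type $j$** is a sequence of blocks in series, with one block for each $k_j$-tuple $(E_1,\dots,E_{k_j})$ of cells of the partition used by $\phi_j$. That block tests these cells with coins of bias $\eta_j$, and its target is the value of $\phi_j$ on the tuple.

Form an infinite list of blocks by taking $\lceil1/\rho_j\rceil$ segments of type $j$, for $j=1,2,\dots$ in turn. If the $t$th block belongs to a segment of type $j$, let $\kappa_t=k_j^2$. Apply Lemma 5, and define the profile as follows.

1. The members of $L_0$ decide $0$. So do the finitely many agents with no ancestor in $L_0$.
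2. Each network $H_t^i$ implements the $t$th block. These rules do not conflict, because consecutive blocks in a chain share only a terminal, whose rule is set by the earlier block.
3. For any other agent $n$, let $t(n)$ be the largest $t$ such that $n$ has an ancestor in $L_t$. Agent $n$ copies a neighbor that also has an ancestor in $L_{t(n)}$.

### C. Proof of Theorem 3

Fix $\mathbb F$ and $a$. Let $\alpha_j=\mathbb P_{\mathbb F}(\phi_j\ne a)$ and $\alpha=\limsup_j\alpha_j$. We first consider one of the $W$ chains.

The blocks in a segment of type $j$ fire independently of each other and of the decision that enters the segment. The block for $(E_1,\dots,E_{k_j})$ fires with probability $\rho_j\prod_i\mathbb F(E_i)$. These probabilities add up to $\rho_j$. Over the blocks with target $a$, they add up to $\rho_j(1-\alpha_j)$.

Let $\pi$ and $\pi'$ be the probabilities that the decisions entering and leaving the segment differ from $a$. The outgoing decision is $a$ if the incoming one is $a$ and no block fires. It is also $a$ if exactly one block fires and its target is $a$. Hence
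$$1-\pi'\ge(1-\pi)(1-\rho_j)+\rho_j(1-\alpha_j)(1-\rho_j),$$
which gives
$$\pi'\le(1-\rho_j)\pi+\rho_j(\alpha_j+\rho_j).\tag{4}$$

Take any $\alpha'>\alpha$. Since $\rho_j\to0$, inequality (4) implies that $\pi'-\alpha'\le(1-\rho_j)(\pi-\alpha')$ for all late segments. The sum of $\rho_j$ over all segments is infinite. It follows that $\limsup\pi\le\alpha'$, and hence that $\limsup\pi\le\alpha$.

An agent inside a segment repeats the incoming decision unless an earlier block of the segment fires or a tester of its own block succeeds. The probability of this is at most $\rho_j+k_j\eta_j\le1/j$. The claimed bound therefore holds along each of the finitely many chains.

Finally, take an agent $n$ governed by rule 3, and follow the copying backward. We reach an agent of one of the chains whose index is at least $\min L_{t(n)}$ and whose decision equals $x_n$. Each $L_t$ is a cover, so $t(n)\to\infty$. The bound thus holds for these agents as well. ∎

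### D. Consequences

**Corollary 1.** *Let the network be as in Theorem 3. Let the signals be independent and identically distributed given an arbitrary random parameter $\omega$, and let $\theta=g(\omega)\in\Theta$. If $\theta$ is almost surely a measurable function of $(s_1,s_2,\dots)$, then some decision profile satisfies $\mathbb P(x_n=\theta)\to1$.*

*Proof.* Finite unions of measurable rectangles, each depending on finitely many signals, form an algebra that generates the product $\sigma$-field. There are therefore quantized tests with $\mathbb P(\phi_j\ne\theta)\le2^{-j}$. These bounds are summable, so $\mathbb P(\phi_j\ne\theta\mid\omega)\to0$ almost surely. Apply Theorem 3 for each $\omega$, and then use bounded convergence. ∎

In the model of Section III, the laws $\mathbb F_j$ are distinct, so the signal sequence determines $\theta$ by the law of large numbers. Corollary 1 thus completes the proof of Theorem 1.

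Theorem 3 also handles composite hypotheses without a prior. For example, a single profile learns whether the bias of a coin exceeds $1/2$, for every value of the bias. Here $\phi_j$ checks whether the mean of $j$ tosses exceeds $1/2+j^{-1/3}$.

**Corollary 2.** *If each agent observes its last $K$ predecessors, then for every $m\ge2$, learning is possible if and only if $K\ge2$.*

*Proof.* For $K=1$, every bond number is at most one. For $K\ge2$, the odd and the even agents in a long interval form two connected sets with many arcs between them. ∎

The next corollary gives a sufficient condition that can be checked one agent at a time.

**Corollary 3.** *Suppose that a network has finitely many branches and that, for every $N$, all but finitely many agents have at least two neighbors beyond $N$. Then learning is possible.*

*Proof.* Fix $N$, and form $H_n$ as in the proof of Theorem 2. At most $r$ of its vertices have fewer than two incoming arcs, where $r$ does not depend on $n$. In any module, the second vertex of each piece but the last has exactly one incoming arc. Every module thus has at most $r+1$ pieces.

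By Lemma 1 and induction, if $\beta(H_n)\le k$ then $H_n$ has at most $\prod_{i=1}^k(r+1)q(i)$ arcs. On the other hand, $\max B(n)\to\infty$, so the length of the longest path in $H_n$ tends to infinity. Hence $\beta(H_n)\to\infty$, and (3) shows that bonds expand. ∎

For instance, let $B(n)=\{n-1,h(n)\}$ with $h(n)\le n-2$. Learning is possible if $h(n)\to\infty$, however slowly, and impossible if $h$ is bounded.

The number of links is not what matters. Suppose that every agent observes its immediate predecessor, and that the agents in a set $U$ also observe the agent before that. By Theorem 1, learning is possible exactly when $U$ contains arbitrarily long intervals. Thus a set $U$ of density zero can suffice, while a set that omits only every thousandth agent does not.

## VII. Networks with infinitely many branches

In this section, we show that the branching hypothesis in Theorem 1 cannot be removed. An experiment that benefits one branch can disturb another, and with infinitely many branches these demands can be incompatible.

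**Theorem 4.** *There is a network with expanding bonds on which no decision profile achieves learning, for any $m\ge2$ and any signal laws that satisfy Assumption 1.*

*Proof.* A **unit of type $j$** is built from a rooted tree in which all leaves have depth $j2^j$ and every other vertex has $j$ children. Each vertex other than the root observes only its parent. For each nonleaf $w$, the unit also contains a **collector** $w^*$, who observes the $j$ children of $w$.

Start with a unit of type $1$, and make every collector in a unit of type $j$ the root of a new unit of type $j+1$. There are finitely many units of each type, so we can number the agents type by type, with all arcs pointing forward.

For each $j$, all but finitely many agents descend from a collector $w^*$ in a unit of type $j$. There are $j$ arcs between $\{w^*\}$ and the connected set formed by $w$ and its children. When $j$ is large, all these agents are beyond any given $N$. The network therefore has expanding bonds.

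Suppose that some profile achieves learning. Let $\epsilon=1/(12mM)$. Choose $j_0$ so that $2^{-j_0}\le\epsilon/2$ and all agents in units of type at least $j_0$ have error at most $\epsilon/2$. For a tree vertex $y$ other than a root, let $\delta(y)$ be the probability that $y$ fails to copy its parent, maximized over the state and over the parent's decision.

In a unit of type $j\ge j_0$, walk from the root to a leaf, always moving to a child with the largest $\delta$. By Lemma 3(a), the values of $\delta$ along the walk add up to at most $1/2$. There is thus a nonleaf $w$ all of whose children have $\delta\le1/(j2^{j+1})$. Whatever the state and the decision of $w$, all of its children copy it with probability at least $1-2^{-j-1}$.

Select such a vertex $w$ in a unit of type $j_0$, then one in the unit rooted at $w^*$, and so on. Let $n_0,n_1,\dots$ list the agents on the tree paths from the successive roots to the selected vertices. Define $y_0=x_{n_0}$. Let $y_i$ be the decision that $n_i$ would make, with its actual signal and randomization, if all of its neighbors had decided $y_{i-1}$.

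The sequence $(y_i)$ is a Markov chain with $M$-balanced transition matrices. It agrees with $(x_{n_i})$ unless a child of a selected vertex fails to copy its parent. Under every state, and given any value of $x_{n_0}$, this has probability at most
$$\sum_{j\ge j_0}2^{-j-1}=2^{-j_0}\le\epsilon/2 .$$
Hence each $y_i$ has error at most $\epsilon$, and Lemma 3(a) applies to every initial part of the chain. From any starting value, the chain stays constant forever with probability at least $1/2$. Therefore,
$$\mathbb P^1\big(x_{n_i}=0\text{ for all }i\big)\ge\Big(\frac12-\frac\epsilon2\Big)\,\mathbb P^1(x_{n_0}=0).$$
The right-hand side is positive, because $\mathbb P^1(x_{n_0}=0)\ge M^{-n_0}\,\mathbb P^0(x_{n_0}=0)>0$. This contradicts learning. ∎

## VIII. Conclusions

For networks with finitely many branches, and signals with bounded likelihood ratios, there are only two possibilities. If bonds do not expand, no decision rules resolve even a single pair of hypotheses. If they do, the agents can learn every finite-valued quantity that an observer of all the signals could learn. The contrast between $K=1$ and $K=2$ found in [2] is the simplest instance of this alternative.

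Several questions remain. With infinitely many branches, expanding bonds are necessary but not sufficient, and we do not have an exact criterion. Nor do we have one for random networks whose realization is unknown to the designer. Finally, our decision rules are prescribed and use private randomization. It would be interesting to know on which networks learning can be achieved by deterministic rules, or in an equilibrium of a natural game.

## References

[1] T. M. Cover, "Hypothesis testing with finite statistics," *Ann. Math. Statist.*, vol. 40, 1969.

[2] K. Drakopoulos, A. Ozdaglar, and J. N. Tsitsiklis, "On learning with finite memory," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1209.1122.

[3] D. Acemoglu, M. A. Dahleh, I. Lobel, and A. Ozdaglar, "Bayesian learning in social networks," *Rev. Econ. Stud.*, vol. 78, 2011.

[4] J. Koplowitz, "Necessary and sufficient memory size for m-hypothesis testing," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

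[5] P. Hirschler and T. M. Cover, "A finite memory test of the irrationality of the parameter of a coin," *Ann. Statist.*, vol. 3, 1975.

[6] M. E. Hellman and T. M. Cover, "Learning with finite memory," *Ann. Math. Statist.*, vol. 41, 1970.

[7] W. P. Tay, J. N. Tsitsiklis, and M. Z. Win, "On the subexponential decay of detection error probabilities in long tandems," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[8] Z. Zhang, E. K. P. Chong, A. Pezeshki, and W. Moran, "Hypothesis testing in feedforward networks with broadcast failures," arXiv:1211.4518.

[9] A. V. Banerjee, "A simple model of herd behavior," *Quart. J. Econ.*, vol. 107, 1992.

[10] S. Bikhchandani, D. Hirshleifer, and I. Welch, "A theory of fads, fashion, custom, and cultural change as informational cascades," *J. Polit. Econ.*, vol. 100, 1992.

[11] L. Smith and P. Sørensen, "Pathological outcomes of observational learning," *Econometrica*, vol. 68, 2000.

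[12] K. Lu, J. Chong, M. Lu, and J. Gao, "Enabling asymptotic truth learning in a social network," arXiv:2410.04317.

[13] W. Guo, E. Xiong, and J. Gao, "Robust sequential learning in random order networks," arXiv:2602.08953.

[14] Y. Peres, M. Z. Rácz, A. Sly, and I. Stuhl, "How fragile are information cascades?" arXiv:1711.04024.

[15] Y. Cheng, W. Hann-Caruthers, and O. Tamuz, "A deterministic protocol for sequential asymptotic learning," arXiv:1802.06871.

[16] G. L. Duarte, D. Lokshtanov, L. L. C. Pedrosa, R. C. S. Schouery, and U. S. Souza, "Computing the largest bond of a graph," arXiv:1910.01071.

[17] M. DeVos, O. Kwon, and S. Oum, "Branch-depth: Generalizing tree-depth of graphs," arXiv:1903.11988.

[18] B. Oporowski, J. Oxley, and R. Thomas, "Typical subgraphs of 3- and 4-connected graphs," *J. Combin. Theory Ser. B*, vol. 57, 1993.

[19] R. P. Dilworth, "A decomposition theorem for partially ordered sets," *Ann. of Math.*, vol. 51, 1950.

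[20] L. R. Ford and D. R. Fulkerson, *Flows in Networks*. Princeton University Press, 1962.
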